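# Complete coverage in random sequential adsorption with relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random sequential adsorption (RSA) of dimers on the square lattice jams at a coverage of 0.9068. Kundu, Araújo and Manna found numerically that this rises to 0.99049 if a new dimer may push earlier ones along their axes. We prove that their jammed states are exactly those in which every vacancy is caged by a closed loop of dimers, and we derive a sharp lower bound on the coverage. We then show that the residual vacancies can be eliminated without any new move, by rejecting the attempts that would create a loop on one sublattice. On a torus of even side $L$, the jamming coverage becomes exactly $1-4/L^2$ whenever both orientations are attempted. A version of this dynamics maps onto independent bond percolation. On the infinite lattice it converges to a perfect tiling, exponentially fast in coverage, with a finite mean number of displacements per adsorbed dimer.

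## I. Introduction

In RSA, objects arrive one at a time at random positions and stay there if they overlap no earlier object [1,2]. The process ends in a jammed state that leaves part of the substrate empty. For dimers on the square lattice, the jamming coverage is $p_j\approx0.9068$ [3].

Several relaxation mechanisms reduce the empty fraction, but simulations find that it stays positive. Grigera *et al.* observed this for dimers that diffuse and rotate [4]. For diffusion along the dimer axis, Fusco *et al.* obtained $p_j\approx0.998$ and attributed the deficit to trapped vacancies [5]. Kundu, Araújo and Manna (KAM) let motion be triggered only by deposition: a dimer that lands on one end of another starts a chain of unit displacements [6]. They found $p_j=0.99049(3)$. Coverage was complete only for fully aligned dimers, where the problem is one-dimensional.

Our analysis draws on three earlier ideas. The first is Temperley's encoding of dimers by trees [7]. Bouttier *et al.* used it to show that a single vacancy slides on a tree confined by loops [8]. The second is the relation between Kruskal's minimal spanning tree [9] and critical percolation [10,11]. The third is the use of shortest augmenting paths in online matching [12]. Related strategies cost $O(\log N)$ changes per insertion on a general forest with $N$ vertices [13], or on a regular bipartite graph if dimers may rotate [14].

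In this paper we first characterize the jammed states of the KAM model. We then modify its acceptance rule, keeping its moves, and prove that the jamming coverage increases to $p_j=1$ while the mean relaxation time stays finite. All results are analytical.

## II. Model

The substrate is $\mathbb Z^2$, or a torus whose sides are even and at least 6. Site $(i,j)$ is black if $i+j$ is even, and white otherwise. The coverage $p$ is the fraction of occupied sites. Attempts occur at rate $p_v$ on each vertical bond and at rate $1-p_v$ on each horizontal bond, with $0<p_v<1$. For $p_v=1/2$ this is the isotropic protocol of Ref. [6].

For a dimer covering $y$ and $z$, draw an arrow from $y$ to $2z-y$, and likewise from $z$ to $2y-z$. Arrows join sites of equal color. A directed cycle of arrows is called a *loop*.

In the **KAM rule**, an attempt on two occupied sites fails. Otherwise let the dimer land on $(x,y)$ with $x$ vacant, and follow the arrows from $y$. If this relaxation path reaches a vacancy after $T\ge0$ steps, its $T$ dimers each slide one unit and the new dimer is adsorbed. The number $T$ is the relaxation time. If the path runs into a loop, the attempt fails.

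The black sites with even coordinates form a square lattice $G$ of spacing 2. Those with odd coordinates form its dual $G^*$. Each white site $x$ is the midpoint of an edge $e_x$ of $G$ and of its dual edge $e_x^*$. Let $F\subset G$ and $F^*\subset G^*$ be the spanning subgraphs formed by the edges that carry arrows. We use three facts.

(a) $F$ and $F^*$ do not cross. A white site $x$ is vacant exactly when $e_x\notin F$ and $e_x^*\notin F^*$.

(b) A finite component with $k$ vertices, of which $j$ are vacant, has $k-j$ edges. It is therefore either a tree whose arrows lead to a single vacancy, its *root*, or it has no vacancy and exactly one cycle, which is a loop. An attempt with $x$ vacant succeeds exactly when $y$ belongs to a tree.

(c) An adsorption with $x$ white reverses the arrows from $y$ to its root and adds the edge from $y$ to $y'=2x-y$. The undirected graphs $F$ and $F^*$ are otherwise unchanged. A black loop is created exactly when $y$ and $y'$ belong to the same tree.

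The same facts hold with the colors exchanged.

In the **loop-avoiding rule**, an attempt on a white site $x$ and a black site $y$ is accepted only if

1. $x$ is vacant;
2. the paths from $y$ and $y'$ end at different vacancies;
3. the path from $y$ is the shorter of the two, with a tie accepted with probability $1/2$.

Every accepted attempt is a successful KAM attempt with the same displacements. By (c), no black loop ever forms.

By condition 3, an admissible edge $e_x$ or $e_x^*$ is added at total rate $p_v$ if it is vertical and $1-p_v$ if it is horizontal. We may therefore attach independent Poisson clocks with these rates to all edges of $G$ and $G^*$. When a clock rings, its edge is added if its midpoint is vacant and its ends lie in different trees. The shorter path is then reversed.

## III. Results

### A. Jamming state of the KAM model

A *cage* of a vacancy is a contractible loop of the same color whose closed interior contains that vacancy and no other. Let $f$ be the fraction of dimers that are vertical.

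**Theorem 1.** *A configuration on the torus is jammed under the KAM rule if and only if every vacancy has a cage. Every jammed configuration satisfies*
$$
p\ \ge\ \frac{2}{2+\min(f,1-f)}\ \ge\ \frac45 . \tag{1}
$$
*The first inequality is an equality for suitable tori and a dense set of values of $f$, including $1/2$.*

*Proof.* The tree of a caged vacancy cannot meet or cross the cage. It lies strictly inside, so it has no vacant neighbor of the opposite color. If all vacancies are caged, no attempt succeeds, by (b).

Conversely, take a jammed configuration and a vacancy whose tree $K$ lies, say, in $G$. Every white neighbor of a vertex of $K$ is occupied. It is thus the midpoint of an edge of $K$ or of an edge of $F^*$.

Glue together the open $2\times2$ squares centered at the vertices of $K$, along the sides crossed by edges of $K$. Since $K$ is a tree, this gives an open disc $U$. Its boundary $\partial U$ is traced by walking around $K$, so it is connected. It consists of edges of $F^*$, and by (b) it contains at most one cycle.

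The disc $U$ is a component of the complement of $\partial U$. If $\partial U$ had no cycle, this complement would be a punctured torus. If it had a noncontractible cycle, the complement would be an annulus. Hence $\partial U$ contains a contractible loop, and $U$ is its inner side. By (b), all sites of $\partial U$ are occupied. The only vacancy in $U$ is the root of $K$, so the loop is a cage.

Now let there be $V$ vacancies, $n_h$ horizontal dimers and $n_v$ vertical dimers. Exactly $V/2$ vacancies are black. Their cages are distinct black loops, and distinct loops of one color share no dimer. Each cage uses at least two dimers of each orientation, so $V\le\min(n_h,n_v)$. This is Eq. (1).

For sharpness, take both sides divisible by 10 and label $(i,j)$ by $j-2i \bmod 5$. Leave label 0 vacant. Pair each site of label 1 with its right neighbor, and each site of label 2 with its upper neighbor. Every vacancy is then caged by a pinwheel of four dimers, and $V=n_h=n_v$.

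Next, insert two rows along a horizontal cut, adding one vertical dimer per column. Where the cut passes through a dimer, replace it by two. Cages are stretched into cages, so $V=n_h$ is preserved while $n_v$ grows. Repeating this, and exchanging the axes, gives a dense set of values of $f$. ∎

Without relaxation, the corresponding bound is $2/3$ [15]. For rigid packings, in which no dimer can slide at all, the vacancy fraction $1/5$ is familiar from competition problems; such packings are discussed in Ref. [16]. Theorem 1 covers cages of arbitrary size.

For $p_v>1/2$, KAM retry each selected orientation until it adsorbs, so that $f\to p_v$. They stop when no vertical dimer can be added. In such a state, any two vacancies in one column must be separated on both sides by sites of horizontal dimers. A column without such sites has an even number of vacancies, and hence none. Therefore $V\le2n_h$, or
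$$
p\ge\frac1{2-f}.
$$
This proves that their jamming coverage tends to 1 as $p_v\to1$, in agreement with their data.

### B. Complete coverage

Theorem 1 shows that every residual vacancy requires a loop. It is enough to forbid the loops of one color.

**Theorem 2.** *On the torus, the loop-avoiding rule jams with exactly four vacancies. On the $L\times L$ torus, therefore,*
$$
p_j=1-4/L^2 \tag{2}
$$
*in every run and for every $0<p_v<1$. The same holds if the only change to the KAM rule is to reject attempts that create a black loop.*

*Proof.* Under either rule, $F$ and $F^*$ remain forests. Suppose that $F$ has more than one tree. The edges of $G$ leaving one of them form a nonempty cut. Their dual edges form a subgraph with even degrees, which contains a cycle, so they cannot all belong to $F^*$.

By (a), some edge of the cut has a vacant midpoint. That edge joins different trees and is added at a positive rate, so the state is not jammed. The same argument applies to $F^*$.

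At jamming, both forests are thus spanning trees. There are exactly two black vacancies, and hence two white ones. ∎

### C. Mapping to bond percolation and kinetics

We now solve the loop-avoiding dynamics on $\mathbb Z^2$. Let $\tau_x$ be the first time at which either clock of the white site $x$ rings. Call $x$ *primal* if that clock belongs to $e_x$, and *dual* otherwise. Define
$$
\omega_t=\{e_x:\ x\text{ primal},\ \tau_x\le t\},\qquad
\omega_t^*=\{e_x^*:\ x\text{ dual},\ \tau_x\le t\}.
$$
Each of these sets is an independent bond percolation. Vertical edges are open with probability $p_v(1-e^{-t})$, and horizontal edges with probability $(1-p_v)(1-e^{-t})$.

The two probabilities add up to $1-e^{-t}$, and the critical line is where their sum equals 1. For every anisotropy, the process therefore reaches criticality exactly at $t=\infty$. Writing $B_r=[-r,r]^2$, we use two known results.

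- **(P1)** If the sum is less than 1, cluster radii have exponential tails [17,18].
- **(P2)** If the sum equals 1 and both probabilities are positive, rectangles of fixed aspect ratio are crossed with probability bounded away from zero (Theorem 1.3 of Ref. [18]). By the Harris inequality, every sufficiently large annulus $B_{2r}\setminus B_r$ then contains an open circuit around the origin with probability at least some $\delta>0$.

Since $\omega_\infty$ and $\omega_\infty^*$ are dual configurations, (P2) implies that all their clusters are finite.

Call $x$ *redundant* if the ends of its first-rung edge are already connected in $\omega_{\tau_x-}$ or $\omega^*_{\tau_x-}$, as appropriate. Define $F_t$ and $F_t^*$ by the following prescription.

> A nonredundant site contributes its first-rung edge at time $\tau_x$. A redundant site contributes its other edge, at the first ring of that edge's clock.

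**Lemma.** *Let $t\le\infty$, and let $\pi$ be a cycle or a self-avoiding path in $F_t$. If $\pi$ crosses a cluster of $\omega_t^*$, that cluster contains a cycle which $\pi$ crosses exactly once. The same holds with $G$ and $G^*$ exchanged.*

*Proof.* The cluster is finite. Among the sites where $\pi$ crosses it, take the site $x$ with the smallest $\tau_x$. This site is dual but contributes $e_x$, so it is redundant. Thus $e_x^*$ lies on a cycle of the cluster whose other edges all rang earlier. By the choice of $x$, the path crosses none of those edges. ∎

**Theorem 3.** *The prescription defines the loop-avoiding dynamics on $\mathbb Z^2$ for all times. At each finite time, all trees are almost surely finite, and the process is the local limit of the process on large tori. Its coverage is given by*
$$
1-p(t)=e^{-t}+\int_0^t e^{-s}\Big[p_v\,c_v(s)\,e^{-(1-p_v)(t-s)}+(1-p_v)\,c_h(s)\,e^{-p_v(t-s)}\Big]ds . \tag{3}
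$$
*Here $c_v(s)$ and $c_h(s)$ are the probabilities that the ends of a vertical or horizontal edge are connected in $\omega_s$ without using that edge. In particular,*
$$
e^{-t}\le 1-p(t)\le e^{-p_vt}+e^{-(1-p_v)t}-e^{-t}. \tag{4}
$$

*Proof.* It suffices to treat $F_t$, since $F_t^*$ is symmetric.

*There are no cycles.* A cycle of $F_t$ crosses every dual cycle an even number of times. By the Lemma, it crosses no cluster of $\omega_t^*$. All its sites are then primal and nonredundant. But the one with the largest $\tau_x$ is redundant, a contradiction.

*The trees are finite.* Suppose that an infinite path in $F_t$ starts at $v$, with $t<\infty$. By the Lemma, every cluster of $\omega^*_t$ that it crosses contains a cycle surrounding $v$. By (P1) and the Borel–Cantelli lemma, there are only finitely many such clusters. The path therefore eventually stays in $\omega_t$, contradicting (P1).

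*The rule is obeyed.* Every added edge joins different trees, because there are no cycles. The only rings at a vacant site that add nothing are those of the first-rung clock at a redundant site. By induction on the ringing times within a finite cluster, vertices connected in $\omega_s$ are connected in $F_s$. These rings must therefore be rejected. Each tree of $F_t$ arises from finitely many mergers, and reversing the shorter path at each merger determines the dimers.

*The torus converges.* Fix $t$. By (P1), with probability tending to 1 as $L\to\infty$, all clusters on the torus have diameter below $L/4$. Their cycles are then contractible, so the arguments above identify the torus dynamics with the same prescription. On $\mathbb Z^2$, the history of a given tree is determined by finitely many finite clusters. If the two systems share their clocks, that history agrees with the one on the torus with probability tending to 1.

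*The coverage.* A white site is vacant if neither clock has rung, or if it is redundant and its other clock has not rung. Conditioning on $\tau_x=s$ gives the right side of Eq. (3). Every finite tree has as many occupied vertices as edges, so black and white sites have the same coverage. Equation (4) follows from $0\le c_v,c_h\le1$. ∎

For $p_v=1/2$ we have $c_v=c_h=c$, and Eq. (3) gives
$$
1-p(t)\sim e^{-t/2}\int_0^\infty e^{-s/2}c(s)\,ds .
$$
By Eq. (4), the coverage already exceeds $0.99049$ at $t=11$.

In this isotropic case, give $e_x$ the weight $-1/\tau_x$ if $x$ is primal and $1/\tau_x$ if $x$ is dual. The prescription is then Kruskal's construction of the minimal spanning tree, run from both ends of the list of weights.

### D. Relaxation time

Complete coverage might be expected to require ever longer rearrangements. This does happen in the fully aligned KAM model. Consider a column of length $L$ with $m$ vacancies. It has at most $2m$ successful bonds. A run of $k$ dimers supplies two of them, each with $T=k$, so the next adsorption has mean relaxation time at least $(L-m)/2m$. Averaging over $m=2,4,\dots,L$ gives
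$$
\langle T\rangle\ge\tfrac12\left[\ln(L/2)-1\right].
$$
The loop-avoiding rule has no such divergence. Under it, each white site is filled by exactly one adsorption, so the law of $T$ at a fixed white site is the relaxation time distribution of the entire process.

**Theorem 4.** *For each $0<p_v<1$, there are constants $C,\eta>0$ such that the loop-avoiding dynamics on $\mathbb Z^2$ satisfies*
$$
\operatorname{Prob}(T\ge\ell)\le C\,\ell^{-1-\eta}\qquad(\ell\ge1). \tag{5}
$$
*Hence $\langle T\rangle<\infty$, and the configuration converges almost surely to a perfect tiling.*

*Proof.* For a vertex $v$ of $G$, let $A_v(r)$ be the event that no cluster of $\omega_\infty^*$ both surrounds $v$ and lies inside $v+B_r$. Define the event symmetrically for vertices of $G^*$.

The box contains of order $\ln r$ disjoint pairs of concentric annuli. By (P2), each pair independently has probability at least $\delta^2$ of containing a circuit of $\omega^*_\infty$ in its inner annulus and a circuit of $\omega_\infty$ in its outer one. The outer circuit confines the cluster of the inner one. Thus, for some $\alpha>0$,
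$$
\operatorname{Prob}[A_v(r)]\le C_1r^{-\alpha}. \tag{6}
$$

We next claim:

(∗) *If $v$ lies on a self-avoiding path in $F_\infty$ with both ends outside $v+B_r$, then $A_v(r)$ occurs.*

Otherwise the path crosses a cluster contained in the box. By the Lemma, it crosses some cycle of that cluster exactly once. That cycle separates the two ends of the path, which is impossible because both lie outside the box.

Take an integer $m\ge4$ and put $r=\sqrt m/2$. The box $v+B_r$ contains at most $m$ vertices of $G$, so a self-avoiding path of $m$ edges from $v$ must leave it. Call a tree *long* if it contains a path of $4m$ edges. At least $2m$ vertices of such a path are $m$ or more steps from both ends. By (∗), each of them satisfies $A_v(r)$.

By condition 3, an adsorption with $T\ge4m$ merges two long trees. Fix a tree $K$ of $F_t$ and follow the mergers that built it. The number of long trees increases by one when two trees that are not long merge into a long one. Call this a *birth*. The number decreases by one when two long trees merge, and it is unchanged otherwise. So there are at most as many mergers of two long trees as there are births.

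The trees produced by distinct births are disjoint, since the two constituents of a birth contain no earlier long tree. Consequently,
$$
\#\{\text{adsorptions in }K\text{ with }T\ge4m\}\le\frac1{2m}\,\#\{v\in K:\ A_v(r)\text{ occurs}\}.
$$

Divide both sides by the number of vertices of $K$, and take the expectation for the tree containing a fixed vertex. The trees are finite and their law is invariant under translations of $G$, so the two sides become densities per vertex. The same holds on $G^*$. Black and white sites have equal density, and letting $t\to\infty$ gives
$$
\operatorname{Prob}(T\ge4m)\le\frac{\operatorname{Prob}[A_v(\sqrt m/2)]}{2m}.
$$
Together with Eq. (6), this is Eq. (5) with $\eta=\alpha/2$.

Since $\langle T\rangle<\infty$, translation invariance implies that the expected number of displacements involving a given site is finite. The state of each site is therefore eventually constant. By Eq. (4), no vacancy remains in the limit. ∎

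### E. Percolation transition

The same estimates show that occupied sites percolate strictly before jamming under the loop-avoiding rule.

Let $R$ be a large even integer. Call the block $B_R$ *good* at time $t$ if

- both clocks have rung at every white site of $B_{4R}$, and
- at most $R^2/10$ black sites $v\in B_{3R}$ satisfy $A_v(R/4)$.

This event depends only on the clocks in $B_{4R}$. By Eq. (6) and Markov's inequality, its probability can be made arbitrarily close to 1 by taking first $R$ and then $t$ large.

For a good block, all white sites of $B_{4R}$ are occupied. A tree rooted in $B_R$ must then leave $B_{3R}$, since otherwise the cut around it would give a cycle in the other forest. A path from the root to the outside of $B_{3R}$ has at least $R/3$ vertices in $B_{5R/2}\setminus B_{3R/2}$. By (∗), all of them satisfy $A_v(R/4)$. Different roots have disjoint trees, so $B_R$ contains at most $3R/10$ vacancies.

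Now center the blocks on $R\mathbb Z^2$. Two adjacent good blocks share a fully occupied row or column, and within a good block the fully occupied rows and columns are connected. Goodness has a finite range of dependence, so good blocks percolate when their probability is close enough to 1 [19]. An infinite occupied cluster therefore exists at some finite time. At that time $p\le1-e^{-t}<1=p_j$.

## IV. Final remarks

We have shown that the vacancies left by RSA with relaxation are those caged by closed loops. Rejecting the attempts that create loops of one color raises the jamming coverage from the measured value $0.99049$ to exactly 1 in the thermodynamic limit. This also exceeds the value $0.998$ reported for diffusional relaxation, and it uses no desorption, rotation or diffusion. When the shorter path is always the one displaced, the kinetics is given by bond percolation and the mean relaxation time is finite.

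Theorems 2–4 concern a modified acceptance rule. The loop-avoiding rule distinguishes the two colors and inspects two paths before accepting a dimer. As in Ref. [6], $T$ counts the displacements actually made, so it does not include this inspection. For the unmodified model we have obtained the classification of jammed states and the bounds of Sec. III A. Deriving the value $0.99049$, and determining the percolation threshold under either rule, remain open problems.
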